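\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumitem}
\usepackage{float}
\floatstyle{ruled}
\newfloat{algorithm}{htbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\title{Computing EF1 and EF$k$ Allocations under Budget Constraints:\\ Near-Quadratic Time and Several Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider agents with additive valuations who share indivisible goods subject to budgets. Fairness is required towards every affordable subset of another bundle and of the unallocated goods. For $n$ agents and $m$ goods, Hu, Mei, and Zhang find an allocation that is envy-free up to one good (EF1) with $\Ot(n^2m^4)$ arithmetic operations. We lower this bound to $\Ot(n^2m^2)$. Our algorithm is deterministic and strongly polynomial, and it allows sizes to depend on the agent.

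We then give each agent budgets for $d$ resources and ask for envy-freeness up to $k$ goods (EF$k$). For fixed $d$ and $k$, an EF$k$ allocation can be found in polynomial time if $d<2k$, and finding one is NP-hard if $d>2k$. At $d=2k$ the problem reduces to polynomial local search, so it is not NP-hard unless $\mathrm{NP}=\mathrm{coNP}$. In this boundary case we obtain polynomial time for one agent or polynomially bounded integer values, but not in general.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider the division of indivisible goods among agents whose bundles are limited by budgets. Each good consumes some amount of one or more resources, and an agent can accept a bundle only if it respects all of that agent's budgets. Goods that nobody receives make up the \emph{charity}. An allocation is envy-free up to $k$ goods (EF$k$) if an agent's envy for any affordable subset of another bundle, or of the charity, disappears when $k$ goods are deleted from that subset.

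Wu, Li, and Gan~\cite{WLG} introduced the model with one resource. For identical valuations, Gan, Li, and Wu~\cite{GLW} computed $1/2$-EF1 allocations in polynomial time, and Barman et al.~\cite{BKSSa} computed EF2 allocations. Barman et al.~\cite{BKSSb} then obtained a stronger condition than EF1 in pseudo-polynomial time. Hu, Mei, and Zhang~\cite{HMZ} proved that exact EF1 is attainable in strongly polynomial time for arbitrary additive valuations, with $\Ot(n^2m^4)$ operations for $n$ agents and $m$ goods. Lim and Teh~\cite{LT} gave an $O(n^2m^5)$ algorithm for agent-specific sizes and showed that finding an EF1 allocation is NP-hard with three resources.

Both polynomial EF1 algorithms make $O(n^2m^2)$ calls to a knapsack approximation scheme with relative error $1/(2m)$. This limits their speed: even the recent randomized subquadratic scheme of Chen et al.~\cite{CLMZ} would only lower the exponent of $m$ from $4$ to $3.981$. It also limits their scope, because knapsack with two resources has no fully polynomial approximation scheme unless $\mathrm P=\mathrm{NP}$~\cite{MC}. We address both limitations by working with additive errors.

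\subsection{Contributions}

In all of our algorithms, valuations, sizes, and budgets may differ between agents.

\begin{itemize}[leftmargin=*,itemsep=3pt,topsep=3pt]
\item \textbf{Faster EF1 (Theorem~\ref{thm:fast}).} With one resource, a deterministic strongly polynomial algorithm finds an EF1 allocation in $\Ot(n^2m^2)$ arithmetic operations. Up to logarithmic factors, this saves a factor $m^2$ over~\cite{HMZ} and is the square of the number of input entries.
\item \textbf{EF$k$ with fewer than $2k$ resources (Theorem~\ref{thm:below}).} For fixed $d<2k$, an EF$k$ allocation under $d$ resources can be found in polynomial time. The setting of~\cite{HMZ} lies in the case $d=k=1$.
\item \textbf{The threshold for NP-hardness (Theorems~\ref{thm:boundary} and~\ref{thm:hard}).} For $d>2k$ the problem is NP-hard even for one agent. For $d=2k$ it reduces to a problem in the local search class PLS. Hence, if $\mathrm{NP}\ne\mathrm{coNP}$, finding an EF$k$ allocation is NP-hard exactly when $d>2k$. In particular, the three-resource hardness of~\cite{LT} then fails for two resources.
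\end{itemize}

At $d=2k$ our algorithm is polynomial in the encoding of the sizes but only pseudo-polynomial in the values. We do not know whether this case can be solved in polynomial time for many agents and arbitrary values. We also prove no lower bound matching $\Ot(n^2m^2)$.

\subsection{Technical overview}

\paragraph{Linearly many thresholds.}
We measure each agent's progress against at most $4m$ positive thresholds, obtained from the prefix sums of its sorted values. A set that violates EF1 for an agent exceeds that agent's next threshold by at least three quarters of its best good. A knapsack algorithm with a slightly smaller additive error than the value of one good therefore suffices to make progress. For one resource we give such an algorithm with near-linear running time.

\paragraph{Remembering the deleted good.}
A minimal set that takes one agent to its next threshold may violate EF1 for another. The algorithms of~\cite{HMZ,LT} then perform a \emph{repair}: the objecting agent receives the set minus one good. A repair may gain very little, and $\Omega(m^2)$ repairs can occur~\cite{LT}. We remember the entire set and credit the recipient only with the value that survives the deletion of \emph{any} one good. The recipient can then surrender any good in exchange for the missing one. Among $n+1$ remembered sets, one must end up without an objector. A chain of exchanges reassembles that set, and an agent passes a threshold. The remembered sets have total cardinality $O(m)$, and we construct all of them in $\Ot(nm)$ operations.

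\paragraph{One good pays for two resources.}
Dynamic programming can imitate an unknown feasible set with a small excess in each resource. We refine the precision in every resource as far as the structure of that set permits. When refinement stops, either deleting one good removes the excess in two resources, or a few exchanges remove it in all resources at no loss of cardinality. Induction shows that $\lfloor d/2\rfloor$ deletions suffice.

\subsection{Related work}

\paragraph{Replacing bundles from the charity.}
Exchanging a bundle for a minimal envied subset of the charity is due to Chaudhury et al.~\cite{CKMS}, and Barman et al.~\cite{BKSSb} brought it to budget constraints. We take three further ideas from~\cite{HMZ,LT}: repairs, shrinking a set in one pass over the agents, and measuring progress by sums of sorted values. The way remembered sets move between agents is the deferred acceptance procedure of Gale and Shapley~\cite{GS}.

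\paragraph{Additive errors for knapsack.}
Rounding the linear relaxation of $d$-dimensional knapsack loses up to $d$ items~\cite{FC}. Bringmann, Kulik, and W\k{e}grzycki~\cite{BKW} use dynamic programming to make the loss depend on $d-1$ items. Our rounding theorem gives $\lceil d/2\rceil$ items, and Section~\ref{sec:hard} shows that no smaller integer is possible unless $\mathrm P=\mathrm{NP}$. A similar halving appears in the work of Bazgan et al.~\cite{BHRTV}, who prove the existence of small approximate Pareto sets that match each solution exactly in half of the objectives. For one resource, we use a relaxation with an added cardinality constraint, of the kind studied by Caprara et al.~\cite{CKPP}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} gives the allocation algorithm in terms of an oracle. Section~\ref{sec:time} implements it for one resource, and Section~\ref{sec:multi} treats $d\le2k$ resources. Section~\ref{sec:hard} proves hardness for $d>2k$.

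\section{Preliminaries}\label{sec:prelim}

There are $n\ge1$ agents, a set $M$ of $m\ge1$ goods, and $d\ge1$ resources. For agent $i$, good $g$ has a value $v_i(g)\in\mathbb Q_{\ge0}$ and a size $s_i(g)\in\mathbb Q_{\ge0}^d$. The agent's budget is $B_i\in\mathbb Q_{\ge0}^d$. Functions on goods extend additively to sets, and vectors are compared coordinatewise. A set $Y$ is \emph{feasible} for $i$ if $s_i(Y)\le B_i$. We clear denominators separately in each agent's values and in each of its resources. This takes $O(dnm)$ operations on numbers of polynomial length, so we assume that all data are integers.

An \emph{allocation} consists of disjoint bundles $X_1,\ldots,X_n$, with $X_i$ feasible for $i$. Its charity is $C=M\setminus\bigcup_iX_i$. For an integer $k\ge1$, let
\[
f_i^k(Y)=\min\{v_i(Y\setminus R):R\subseteq M,\ |R|\le k\}
\]
be the value left after deleting the $k$ best goods of $Y$. This quantity is nondecreasing in $Y$ and nonincreasing in $k$. We abbreviate $f_i^1$ to $f_i$.

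\begin{definition}[EF$k$ under budget constraints]
An allocation is EF$k$ if $v_i(X_i)\ge f_i^k(Y)$ for every agent $i$ and every set $Y$ that is feasible for $i$ and is contained in $C$ or in a bundle $X_j$ with $j\ne i$.
\end{definition}

For $k=1$ this is the notion called EF1 in~\cite{HMZ} and FEF1 in~\cite{LT}. The notation $\Ot$ hides factors polylogarithmic in $m$.

\section{An algorithm for EF$k$ allocations}\label{sec:alg}

The algorithm keeps a \emph{guarantee} $u_i\le v_i(X_i)$ for each agent. Guarantees start at zero and never decrease, although actual utilities may. A set $D$ is \emph{safe} for $i$ if $f_i^k(Y)\le u_i$ for every $Y\subseteq D$ that is feasible for $i$. Subsets of a safe set are safe, and a safe set stays safe when $u_i$ grows. We keep every bundle safe for every agent and stop when the charity is safe too.

\subsection{Thresholds and a sufficient condition for safety}

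Let $0<a_1\le\cdots\le a_q$ be the positive item values of agent $i$, with repetitions, and put $A_j=a_1+\cdots+a_j$. The \emph{thresholds} of $i$ are $0$, the numbers
\[
A_{j-1}+\frac c4\,a_j\qquad(1\le j\le q,\quad c=1,2,3,4),
\]
and an unattainable threshold $A_q+1$. Write $\theta_i$ for the largest threshold that is at most $u_i$, write $\theta_i^+$ for the next one, and set $\Delta_i=\theta_i^+-\theta_i$.

\begin{lemma}[Threshold gaps]\label{lem:gap}
If $f_i^k(Y)>u_i$, then each of the $k$ best goods of $Y$ is worth at least $4\Delta_i$ to agent $i$. Consequently, every set $D$ with $v_i(D)<\theta_i^+$ is safe for $i$.
\end{lemma}
\begin{proof}
The hypothesis gives $u_i<A_q$, so $A_{j-1}\le u_i<A_j$ for some $j$, and $4\Delta_i=a_j$. The goods of value less than $a_j$ are worth at most $A_{j-1}$ in total. Hence a good of value at least $a_j$ remains after the $k$ best goods of $Y$ are deleted. This proves the first statement. It also gives $v_i(Y)>u_i+4\Delta_i>\theta_i^+$, which proves the second.
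\end{proof}

A \emph{claim} of agent $i$ is a set that is feasible for $i$ and has value at least $\theta_i^+$. A claim is \emph{minimal} if none of its proper subsets is a claim of $i$. Given $i$, $u_i$, and a set $D$, a \emph{claim oracle} either returns a claim of $i$ contained in $D$ or correctly reports that $D$ is safe for $i$. If both answers are valid, it may give either.

\subsection{The allocation algorithm}

\paragraph{Candidates.}
A set $T$ is a \emph{candidate} if it is a claim of some agent and, for every agent $i$, it is safe for $i$ or is a minimal claim of $i$. Agent $i$ \emph{blocks} a set $T$ if $T$ is a minimal claim of $i$ and $f_i(T)>u_i$.

To \emph{shrink} a set $D$, start with $T=D$ and call the oracle on $T$ once for each agent in turn. Whenever it returns a claim, replace $T$ by a minimal claim of that agent inside the answer. One scan finds such a set: delete each good whose deletion leaves a claim.

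\begin{lemma}[Properties of candidates]\label{lem:candidate}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt,topsep=2pt]
\item Shrinking $D$ yields a candidate contained in $D$ or shows that $D$ is safe for everyone. If $D$ is a claim of some agent, it always yields a candidate.
\item Every proper subset of a candidate is safe for everyone.
\item A candidate that nobody blocks is safe for everyone.
\end{enumerate}
\end{lemma}
\begin{proof}
A proper subset of a minimal claim of $i$ has value below $\theta_i^+$, so it is safe for $i$ by Lemma~\ref{lem:gap}. This gives (ii). After the turn of agent $i$, the set $T$ is safe for $i$ or is a minimal claim of $i$, and by the same observation this alternative survives later replacements. If the oracle ever returns a claim, the final set is a claim of the last agent for whom it did. Otherwise $T=D$ is safe for everyone. This proves (i). For (iii), suppose that $T$ is a minimal claim of an agent $i$ who does not block it. Then $f_i^k(Y)\le f_i(T)\le u_i$ for every $Y\subseteq T$.
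\end{proof}

\paragraph{Phases.}
A phase creates candidates $T_1,T_2,\ldots$. From each $T_r$ it leaves one good $h_r$ in the charity and offers the \emph{core} $Z_r=T_r\setminus\{h_r\}$ to the agents who block $T_r$. Later candidates are allowed to contain $h_r$. The phase ends when the core on offer has no taker.

\begin{algorithm}[H]
\caption{Computing an EF$k$ allocation with remembered candidates}\label{alg:main}
\small
Start with $X_i=\varnothing$ and $u_i=0$ for all $i$, and with $C=M$. Each phase begins at Step~1 with $r=0$.
\begin{enumerate}[leftmargin=*,label=\arabic*.,itemsep=3pt,topsep=4pt]
\item Either establish that $C$ is safe for everyone and return the allocation, or increase $r$ by one and find a candidate $T_r\subseteq C$.
\item Choose any $h_r\in T_r$. Remove the core $Z_r=T_r\setminus\{h_r\}$ from $C$ and set $t=r$.
\item If nobody blocks $T_t$, go to Step~4. Otherwise choose an agent $i$ who blocks it, and set $X_i=Z_t$ and $u_i=f_i(T_t)$.
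\begin{enumerate}[label=(\alph*),itemsep=1pt,topsep=2pt]
\item If $i$ previously held a core $Z_{t'}$ of this phase, set $t=t'$ and repeat Step~3.
\item Otherwise add the previous bundle of $i$ to $C$ and go to Step~1.
\end{enumerate}
\item Put $t_0=t$. As long as $h_{t_j}$ belongs to a core of this phase, let $t_{j+1}$ be the index of that core. For each $t_j$ with $j\ge1$, replace the bundle $Z_{t_j}$ by $T_{t_j}\setminus\{h_{t_{j-1}}\}$.
\item Choose an agent $c$ for whom $T_t$ is a claim, and set $X_c=T_t$ and $u_c=v_c(T_t)$. Let $C$ be the set of unallocated goods and begin a new phase.
\end{enumerate}
\end{algorithm}

By Lemma~\ref{lem:candidate}(i), Step~1 can be carried out by shrinking $C$. Section~\ref{sec:time} gives a faster method for one resource.

\subsection{Correctness}

\begin{lemma}[Structure of a phase]\label{lem:phase}
No $\theta_i$ changes before Step~5, and every $T_r$ remains a candidate until then. A phase creates at most $n+1$ candidates, their cores are disjoint, and no agent takes the same core twice. After Step~4, the bundles and $T_t$ are pairwise disjoint, and every $X_i$ is feasible with $v_i(X_i)\ge u_i$.
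\end{lemma}
\begin{proof}
If $i$ blocks $T_t$, minimality gives $u_i<f_i(T_t)<\theta_i^+$. Thus Step~3 raises $u_i$ without changing $\theta_i$. Claims are therefore unchanged and safe sets stay safe, so candidates remain candidates. Having taken $Z_t$, agent $i$ never blocks $T_t$ again. Each return to Step~1 increases the number of agents holding cores, which bounds the number of candidates.

A core is removed from the charity when it is created, and none of its goods returns before Step~5. Hence cores are disjoint. Whenever Step~3 or Step~4 begins, every core other than $Z_t$ is held by an agent. The holder $i$ of $Z_a$ can afford $T_a$ and has $u_i=f_i(T_a)$. Therefore
\begin{equation}\label{eq:any}
T_a\setminus\{g\}\text{ is feasible for }i\quad\text{and}\quad v_i(T_a\setminus\{g\})\ge u_i\qquad\text{for every }g\in T_a.
\end{equation}

The good $h_a$ is in the charity just after $Z_a$ is created, and before Step~4 it can leave only as part of a later core. The sequence in Step~4 is thus strictly increasing, and it ends at an index $t_\ell$ with $h_{t_\ell}\in C$. Each core $Z_{t_j}$ with $j\ge1$ hands $h_{t_{j-1}}$ to its predecessor. It receives $h_{t_j}$ from its successor, or from the charity if $j=\ell$. These transfers preserve disjointness and turn $Z_t$ into $T_t$. By~\eqref{eq:any}, every holder keeps a feasible bundle worth at least its guarantee. All other agents have the bundles and guarantees with which they began the phase.
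\end{proof}

\begin{theorem}[Correctness]\label{thm:correct}
Algorithm~\ref{alg:main} returns an EF$k$ allocation after at most $4nm+1$ phases. With a polynomial-time claim oracle it runs in polynomial time.
\end{theorem}
\begin{proof}
Steps~3 and~4 assign proper subsets of candidates, and Step~5 assigns a candidate that nobody blocks. By Lemma~\ref{lem:candidate}, every bundle is safe for everyone. Lemma~\ref{lem:phase} and~\eqref{eq:any} show that, whenever Step~1 is reached, the bundles form an allocation with $v_i(X_i)\ge u_i$. At termination the charity is safe as well, so the allocation is EF$k$.

Step~5 raises $u_c$ to at least $\theta_c^+$. Each agent has at most $4m$ attainable positive thresholds, so this step is executed at most $4nm$ times. If Step~1 shrinks $C$, a phase makes at most $n(n+1)$ oracle calls and at most $n(n+1)$ assignments in Step~3.
\end{proof}

\section{Running time for one resource}\label{sec:time}

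Throughout this section $d=k=1$.

\begin{theorem}[Near-quadratic running time]\label{thm:fast}
For one resource with agent-specific sizes, an EF1 allocation can be computed by a deterministic strongly polynomial algorithm that uses $\Ot(n^2m^2)$ arithmetic operations.
\end{theorem}

We first construct a near-linear claim oracle. We then show that a blocked candidate can be found at a cost proportional to its own cardinality. When only one agent is involved we omit its index, and $\OPT(D)$ denotes the largest value of a feasible subset of $D$. Recall that packing goods by decreasing ratio of value to size, with goods of size zero first, solves the fractional knapsack problem and splits at most one good.

\subsection{Knapsack with an error smaller than one good}

\begin{lemma}[Additive approximation]\label{lem:additive}
Let $Q>0$, let $K$ be a set of goods with values in $(Q/2,Q]$, and let $L$ be a set of goods with values in $[0,Q/2]$. A feasible set $X\subseteq K\cup L$ with
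\[
v(X)\ge\OPT(K\cup L)-\tfrac9{16}Q
\]
can be found in $\Ot(1+|K|+|L|)$ operations.
\end{lemma}
\begin{proof}
Put $\bar B=B+1/2$. Sizes are integers, so the budgets $B$ and $\bar B$ admit the same sets. For real $r$, define
\[
\Phi(r)=\max\Bigl\{v\cdot x:\ x\in[0,1]^{K\cup L},\ s\cdot x\le\bar B,\ \sum_{g\in K}x_g=r\Bigr\}.
\]
This function is concave on the interval where it is defined. The greedy fractional solution gives a maximizer $r^*$. By concavity, $\Phi(r)\ge\OPT(K\cup L)$ for some $r\in\{\lfloor r^*\rfloor,\lceil r^*\rceil\}$. It suffices to find, for each of these two integers in the domain of $\Phi$, a feasible set worth at least $\Phi(r)-9Q/16$.

Let $\tau$ be $\bar B$ minus the total size of the $r$ smallest goods of $K$. Then $\tau\ne0$, and $r$ is in the domain exactly when $\tau>0$. For $\lambda\ge0$, let $S(\lambda)$ consist of the $r$ goods of $K$ with largest $v(g)-\lambda s(g)$ and the goods of $L$ for which this quantity is positive. This set maximizes $(v-\lambda s)\cdot x$ when the budget constraint is dropped. Hence
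\begin{equation}\label{eq:lagrange}
v(S(\lambda))\ge\Phi(r)+\lambda\bigl(s(S(\lambda))-\bar B\bigr).
\end{equation}
If $S(0)$ is feasible, we are done. Comparison with the $r$ smallest goods of $K$ gives $s(S(\lambda))\le\bar B-\tau+mQ/\lambda$ for $\lambda>0$, so $S(mQ/\tau)$ is feasible. After $\lceil\log_2(16m)\rceil$ bisection steps we have $\lambda_-<\lambda_+\le\lambda_-+Q/(16\tau)$ such that $S_-=S(\lambda_-)$ is infeasible and $S_+=S(\lambda_+)$ is feasible. Choose $\alpha\in[0,1]$ so that $x=\alpha\mathbf 1_{S_+}+(1-\alpha)\mathbf 1_{S_-}$ has size $\bar B$. Since $\bar B-s(S_+)\le\tau$, averaging~\eqref{eq:lagrange} gives
\[
v\cdot x\ge\Phi(r)-(\lambda_+-\lambda_-)\,\alpha\,\bigl(\bar B-s(S_+)\bigr)\ge\Phi(r)-Q/16.
\]

It remains to round $x$. Pair the goods of $K\cap(S_+\setminus S_-)$ arbitrarily with the equally many goods of $K\cap(S_-\setminus S_+)$. Pair each good of $L$ that lies in exactly one of $S_+,S_-$ with a dummy of size and value zero. Values within a pair differ by at most $Q/2$. Start from $S_+\cap S_-$ and the member of smaller size in each pair. Regard a switch to the other member as a knapsack item, and ignore switches that gain no value. The vector $x$ shows that a fractional choice of switches reaches total value at least $v\cdot x$ within size $\bar B$. Take the greedy fractional choice and omit its split switch. This loses at most $Q/2$.

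Each of the $O(\log(m+1))$ stages needs only sorting and scanning.
\end{proof}

For each agent define the \emph{value scales}
\[
Q_j=(3/4)^j\,\theta^+\qquad(0\le j\le J),\qquad J=\lfloor\log_{4/3}m\rfloor.
\]
Suppose that $Y$ is feasible, $f(Y)>u$, and the best good of $Y$ has value $p<\theta^+$. Lemma~\ref{lem:gap} gives $p\ge4\Delta$ and $|Y|p\ge v(Y)>\theta^+$. Thus there is a unique $j\in\{0,\ldots,J\}$ with $\frac34Q_j<p\le Q_j$. We call it the \emph{index} of $Y$. It satisfies
\begin{equation}\label{eq:index}
|Y|>(4/3)^j,\qquad v(Y)-\tfrac9{16}Q_j>u+p-\tfrac34p\ge\theta^+.
\end{equation}

\begin{lemma}[A near-linear claim oracle]\label{lem:oracle}
There is a claim oracle that uses $\Ot(1+|D|)$ operations on a set $D$.
\end{lemma}
\begin{proof}
If a single good of $D$ is a claim, return it. Otherwise, for each $j\le J$, apply Lemma~\ref{lem:additive} with $Q=Q_j$ to the goods of $D$ worth at most $Q_j$. Return a claim if one is found, and report safety otherwise. If $D$ is unsafe, it contains a feasible $Y$ with $f(Y)>u$. Every good of $Y$ is worth less than $\theta^+$, so $Y$ has an index. By~\eqref{eq:index}, the call at this index finds a claim.
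\end{proof}

\subsection{Finding blocked sets at a cost proportional to their cardinality}

Let $K_{i,j}$ be the set of goods in the current charity whose value to $i$ lies in $(Q_j/2,Q_j]$, using the scales of agent $i$. We store $K_{i,j}$ in a balanced search tree ordered by the ratio of value to size. We also store the points $(s_i(g),v_i(g))$ in the dynamic convex hull structure of Overmars and van Leeuwen~\cite{OvL}, keeping coincident points in a list. On at most $m$ planar points, that structure supports insertion, deletion, and finding an extreme point in a given direction in $O(\log^2(m+1))$ operations each. By deleting extreme points repeatedly and then restoring them, we can list the best $r$ goods for any linear function of size and value in $\Ot(r)$ operations.

A set blocked by $i$ is a minimal claim with at least two goods. Its goods are therefore worth less than $\theta_i^+$, and it has an index for $i$.

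\begin{lemma}[Testing one scale]\label{lem:test}
Let $\sigma=\lceil2(4/3)^j\rceil$. With these data structures, $\Ot(\sigma)$ operations suffice either to find a claim of $i$ in $C$ with at most $\sigma$ goods, or to establish that $i$ blocks no subset of $C$ of index $j$.
\end{lemma}
\begin{proof}
Suppose that $i$ blocks a set $Y\subseteq C$ of index $j$, with largest value $p$ and smallest value $p'$. Minimality gives $v(Y)-p'<\theta^+$, while $v(Y)-p>\theta$. Hence $p-p'<\Delta\le p/4$, so $p'>\frac34p>Q_j/2$ and $Y\subseteq K_{i,j}$. By~\eqref{eq:index}, Lemma~\ref{lem:additive} with $K=K_{i,j}$ and $L=\varnothing$ would then return a claim.

To run this call quickly, pack the goods of $K_{i,j}$ greedily using the search tree. If the first $\sigma$ goods fit, they form a claim, because $\sigma Q_j/2\ge\theta^+$. Otherwise we have found $r^*<\sigma$, and both relevant integers $r$ are at most $\sigma$. The rest of the procedure in Lemma~\ref{lem:additive} accesses $K_{i,j}$ only to list its $r$ smallest goods and $O(\log(m+1))$ sets $S(\lambda)$. Each list costs $\Ot(\sigma)$. The rounding involves at most $2\sigma$ goods and returns $r$ of them.
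\end{proof}

\subsection{Implementation and bit complexity}

We implement Step~1 as follows. For $j=0,1,\ldots,J$ in this order, run the test of Lemma~\ref{lem:test} for every agent. As soon as a test returns a claim, shrink that claim to a candidate. If no test returns a claim, shrink the entire charity.

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
By Theorem~\ref{thm:correct}, it suffices to bound the cost of a phase by $\Ot(nm)$. The value scales are constant during a phase, and we rebuild all data structures when it begins. Before Step~4, each good enters the charity at most once and leaves it at most once. Building and updating the structures therefore costs $\Ot(nm)$.

By Lemma~\ref{lem:oracle}, shrinking a nonempty set $D$ costs $\Ot(n|D|)$. Since $(4/3)^J\le m$, any single execution of Step~1 costs $\Ot(nm)$. We use this bound for the last execution in the phase.

Every earlier execution produces a candidate $T$ that some agent blocks. Some test must then have succeeded, since otherwise the charity would contain no blocked set. Let $j$ be the scale of the first success. The tests and the shrinking cost $\Ot(n(4/3)^j)$. All tests at smaller scales failed, so the index of $T$ for a blocking agent is at least $j$. By~\eqref{eq:index}, $|T|>(4/3)^j$, and the execution costs $\Ot(n|T|)$. A blocked candidate has at most twice as many goods as its core, and cores are disjoint. These executions thus cost $\Ot(nm)$ in total.

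For Step~3, we record for each new candidate $T$ the values $f_i(T)$ and the agents for whom $T$ is a minimal claim. This costs $O(n|T|)$. An agent who does not block $T$ cannot start to block it later in the phase, so one forward scan of the agents serves all searches for a blocker of $T$. Cores move between agents by pointers. Steps~4 and~5 take $O(n+m)$ operations.

The thresholds are computed once in $\Ot(nm)$ operations. Every number used is a rational expression of bounded size in sums of input entries and integers of $O(\log(m+1))$ bits. All operands therefore have polynomial length, and the algorithm is strongly polynomial.
\end{proof}

\section{Computing EF$k$ allocations with several resources}\label{sec:multi}

We now fix $d$ and $k$. The degrees of the polynomials in this section depend on $d$, and we do not optimize them.

\subsection{Rounding at the cost of one good per two resources}

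The following theorem distinguishes \emph{exact} coordinates $w$, where no excess is allowed, from \emph{soft} coordinates $z$, where a small excess is allowed. Soft coordinates are needed both for the induction and for tracking values.

\begin{theorem}[Rounding]\label{thm:round}
Fix integers $e,e'\ge0$ and a rational $\eps>0$. Given a set $M$ of goods with vectors $w(g)\in\mathbb Z_{\ge0}^{e}$ and rational vectors $z(g)\in[0,1]^{e'}$, one can compute in polynomial time a list of subsets of $M$ with the following property. For every $Y\subseteq M$, some listed set $X$ satisfies
\begin{equation}\label{eq:round}
|X|\ge|Y|-\lfloor e/2\rfloor,\qquad w(X)\le w(Y),\qquad z(X)\le z(Y)+\eps\mathbf 1.
\end{equation}
\end{theorem}
\begin{proof}
We use induction on $e$, for all $e'$ and $\eps$ at once. We may assume $M\ne\varnothing$.

For $e\le1$, round every soft entry up to a multiple of $\eps/|M|$. There are polynomially many pairs consisting of a cardinality and a vector of rounded totals. The standard dynamic program over the goods finds a set attaining each attainable pair, with minimum $w$ if $e=1$. The set found for the pair of $Y$ satisfies~\eqref{eq:round}.

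Let $e\ge2$ and $\kappa=2e$. We construct $X$ from a constant number of parameters depending on $Y$, and enumerate these parameters at the end.

\smallskip
\noindent\textbf{Choosing the precision.}
Two goods have the same \emph{type} if $\lfloor\kappa z_j(g)/\eps\rfloor$ agrees on them for every $j$. The number of types is bounded by a constant. A \emph{precision} is a vector $\eta\in\{\frac12,1,2,4,\ldots,2^b\}^e$, where $b\ge0$ is the least integer such that $2^b$ bounds all entries of $w$. Good $g$ is \emph{large} in coordinate $t$ if $w_t(g)>\eta_t$. Let $U(\eta)$ be the set of goods that are large in at most one coordinate. For a coordinate $t$ and a type $c$, the \emph{group} $G_{t,c}$ consists of the goods in $U(\eta)$ of type $c$ with $w_t(g)>2\eta_t$. The groups are pairwise disjoint. Call $\eta$ \emph{valid} if
\begin{enumerate}[label=(V\arabic*),leftmargin=*,itemsep=1pt,topsep=3pt]
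\item $Y\subseteq U(\eta)$, and
\item $w_t(g)-w_t(g')\le\kappa\eta_t$ for all $t,c$ and all $g\in G_{t,c}\cap Y$ and $g'\in G_{t,c}\setminus Y$.
\end{enumerate}
The largest precision vector is valid, since no good is large for it. Fix a coordinatewise minimal valid $\eta$.

\smallskip
\noindent\textbf{Making an exact coordinate soft.}
For each group meeting $Y$, let $\mu_{t,c}$ be the maximum of $w_t$ on $G_{t,c}\cap Y$. Put a good $g$ of this group in a set $F$ if $w_t(g)<\mu_{t,c}-\kappa\eta_t$, and in a set $E$ if $\mu_{t,c}-\kappa\eta_t\le w_t(g)\le\mu_{t,c}$. Also put in $E$ every good of $U(\eta)$ that belongs to no group. The sets $F$ and $E$ are disjoint, and validity gives
\[
F\subseteq Y\subseteq F\cup E.
\]
Set $\beta_{t,c}=\max\{0,\mu_{t,c}-\kappa\eta_t\}$ for groups meeting $Y$, and $\beta_{t,c}=0$ for the others. A good of $E$ outside all groups of coordinate $t$ has $w_t(g)\le2\eta_t$. Thus for every $t$ and every $g\in E$ we can write
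\[
w_t(g)=\sum_c\beta_{t,c}\,\mathbf 1_{G_{t,c}}(g)+\kappa\eta_t\,y_t(g),\qquad 0\le y_t(g)\le1.
\]
To \emph{soften} coordinate $t$, replace it by the soft coordinates $y_t$ and $\mathbf 1_{G_{t,c}}$, one for each type $c$. We use the tolerance $\eps'=\min\{\eps/2,1/(2\kappa)\}$. An excess of at most $\eps'$ in an indicator coordinate is no excess at all, by integrality. An excess of at most $\eps'$ in all the new coordinates therefore means an excess of at most $\eta_t/2$ in $w_t$.

Now take sets $A^-\subseteq Y$ and $A^+\subseteq M\setminus Y$, and a set $R$ of at least two exact coordinates. Put
\[
Y^*=(Y\setminus A^-)\cup A^+,\qquad F^*=(F\setminus A^-)\cup A^+,\qquad E^*=E\setminus(A^-\cup A^+).
\]
Then $F^*\cap E^*=\varnothing$ and $F^*\subseteq Y^*\subseteq F^*\cup E^*$. Soften the coordinates in $R$ and apply the induction hypothesis on $E^*$ with tolerance $\eps'$. Adding $F^*$ to the listed set for $Y^*\cap E^*$ gives a set $X$ with
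\begin{equation}\label{eq:step}
\begin{gathered}
|X|\ge|Y^*|-\left\lfloor\frac{e-|R|}2\right\rfloor,\qquad z(X)\le z(Y^*)+\frac\eps2\mathbf 1,\\
w_t(X)\le w_t(Y^*)\quad(t\notin R),\qquad w_t(X)\le w_t(Y^*)+\frac{\eta_t}2\quad(t\in R).
\end{gathered}
\end{equation}

\smallskip
\noindent\textbf{Removing the excess.}
Let $I=\{t:\eta_t>1/2\}$. By minimality, halving $\eta_t$ destroys validity for each $t\in I$.

\emph{Case 1: for some $t\in I$, halving $\eta_t$ violates \textup{(V1)}.}
Then some $g\in Y$ has $w_t(g)>\eta_t/2$ and $w_{t'}(g)>\eta_{t'}$ for a coordinate $t'\ne t$. Take $A^-=\{g\}$, $A^+=\varnothing$, and $R=\{t,t'\}$. Deleting $g$ covers the excess in both softened coordinates. The total loss of cardinality is at most $1+\lfloor(e-2)/2\rfloor=\lfloor e/2\rfloor$. Hence~\eqref{eq:step} implies~\eqref{eq:round}.

\emph{Case 2: for every $t\in I$, halving $\eta_t$ violates \textup{(V2)}.}
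Halving $\eta_t$ can only shrink $U(\eta)$ and the groups of the other coordinates. The violation therefore occurs in a group of coordinate $t$. It supplies goods $g_t\in Y$ and $g'_t\notin Y$ of the same type, both in $U(\eta)$, with
\[
w_t(g'_t)>\eta_t,\qquad w_t(g_t)-w_t(g'_t)>\kappa\eta_t/2=e\eta_t.
\]
At precision $\eta$, both goods are large in coordinate $t$ and hence in no other. In particular, the goods obtained for different $t$ are distinct. Take $A^-=\{g_t:t\in I\}$ and $A^+=\{g'_t:t\in I\}$, and let $R$ contain all $e$ coordinates.

For $t\in I$, the exchange of $g_t$ for $g'_t$ lowers $w_t$ by more than $e\eta_t$, and each other exchange raises it by at most $\eta_t$. Thus $w_t(Y^*)\le w_t(Y)-\eta_t$, which covers the excess. For $t\notin I$, every good of $A^+$ has $w_t\le1/2$ and hence $w_t=0$. So $w_t(X)\le w_t(Y)+1/4$, and integrality removes the excess. The exchanges preserve cardinality and types, so $|Y^*|=|Y|$ and $z(Y^*)\le z(Y)+(\eps/2)\mathbf 1$. Again~\eqref{eq:step} implies~\eqref{eq:round}.

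\smallskip
\noindent\textbf{Enumeration.}
The recursive instance and the set $F^*$ are determined by $\eta$, by the numbers $\mu_{t,c}$ together with the information of which groups meet $Y$, and by $A^-,A^+,R$. There are $(b+2)^e$ precisions, at most $|M|+1$ choices for each of a constant number of groups, and $|A^-|,|A^+|\le e$. We try all of these polynomially many choices and output the union of the resulting lists. Each recursive call has at most $e-2$ exact coordinates, a constant number of soft coordinates, a constant tolerance, and polynomial encoding length.
\end{proof}

\begin{lemma}[A set that dominates every residual]\label{lem:dominate}
Fix $d\le2k$. Given an agent $i$ and a set $D$, one can compute in polynomial time a feasible set $P_i(D)\subseteq D$ such that $v_i(P_i(D))\ge f_i^k(Y)$ for every feasible $Y\subseteq D$. If $d<2k$ and $f_i^k(Y)>0$, then moreover
\[
v_i(P_i(D))\ge f_i^k(Y)+p/2,
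\]
where $p$ is the $k$th largest value of a good in $Y$.
\end{lemma}
\begin{proof}
For each positive item value $p$ occurring in $D$, put $\bar v(g)=\min\{v_i(g),p\}$ and apply Theorem~\ref{thm:round} to $D$. The $d$ sizes are exact coordinates. If $d=2k$, add the exact coordinate $p-\bar v(g)$. If $d<2k$, add instead the soft coordinate $1-\bar v(g)/p$ with tolerance $1/2$. Let $P_i(D)$ be a most valuable feasible set among all listed sets and the empty set.

Consider a feasible $Y\subseteq D$ with $f_i^k(Y)>0$, and let $p>0$ be its $k$th largest value. Then $\bar v(Y)=f_i^k(Y)+kp$. The set $X$ listed for this $p$ and this $Y$ is feasible, and
\[
v_i(X)\ge\bar v(X)=p|X|-\sum_{g\in X}\bigl(p-\bar v(g)\bigr).
\]
If $d=2k$, then $|X|\ge|Y|-k$, so $\bar v(X)\ge\bar v(Y)-kp=f_i^k(Y)$. If $d<2k$, then $|X|\ge|Y|-(k-1)$, so $\bar v(X)\ge\bar v(Y)-(k-1)p-p/2=f_i^k(Y)+p/2$.
\end{proof}

\subsection{Fewer than $2k$ resources}

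\begin{theorem}[Polynomial time below the threshold]\label{thm:below}
For fixed $d<2k$, an EF$k$ allocation under $d$ resources can be computed in polynomial time for any number of agents.
\end{theorem}
\begin{proof}
Suppose that $D$ is unsafe for $i$, and take a feasible $Y\subseteq D$ with $f_i^k(Y)>u_i$. Its $k$th largest value is at least $4\Delta_i$ by Lemma~\ref{lem:gap}. Lemma~\ref{lem:dominate} gives $v_i(P_i(D))>u_i+2\Delta_i>\theta_i^+$. We therefore obtain a claim oracle by returning $P_i(D)$ when it is a claim and reporting safety otherwise. Theorem~\ref{thm:correct} completes the proof.
\end{proof}

\subsection{Exactly $2k$ resources}

When $d=2k$, the set $P_i(D)$ need not reach the next threshold. It still gives a strict improvement, which is enough for local search. A problem in PLS~\cite{JPY} has solutions of polynomial length and polynomial-time procedures for recognizing and evaluating a solution, producing an initial one, and finding a better neighbor when there is one. The task is to find a local optimum.

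\begin{theorem}[The boundary case]\label{thm:boundary}
For fixed $d=2k$, finding an EF$k$ allocation reduces to a problem in PLS. It is therefore not NP-hard under polynomial-time Turing reductions unless $\mathrm{NP}=\mathrm{coNP}$. For integer values it can be solved in time polynomial in the input length and $\max_{i,g}v_i(g)$. For one agent it can be solved in polynomial time.
\end{theorem}
\begin{proof}
Given an allocation, say that agent $i$ \emph{accepts} a set $D$ if $v_i(P_i(D))\le v_i(X_i)$, or if $D$ is feasible for $i$ and $f_i(D)\le v_i(X_i)$. Acceptance can be tested in polynomial time and persists when $v_i(X_i)$ increases. It implies the EF$k$ inequality for every feasible subset of $D$. An agent who does not accept $D$ can find a feasible proper subset of $D$ that it strictly prefers to $X_i$. This subset is $P_i(D)$ if $D$ is infeasible, and $D$ without its best good otherwise.

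The solutions of the local search problem are the allocations in which each agent accepts every other agent's bundle. The empty allocation is one, and the objective is $\sum_iv_i(X_i)$. If everyone accepts $C$, the solution has no neighbor and is EF$k$. Otherwise start with $T=C$. While some agent does not accept $T$, replace $T$ by the proper subset found by the first such agent. After at most $m$ replacements everyone accepts $T$. Give $T$ to the agent who made the last replacement, and move that agent's old bundle to the charity. The result is a solution with a larger objective, and we take it as the only neighbor. This defines a problem in PLS whose local optima are EF$k$.

Suppose that an NP-complete language were decidable in polynomial time using any oracle that returns EF$k$ allocations. A nondeterministic machine could answer each query by guessing a local optimum and verifying it. Such a guess always exists, and every run with verified guesses gives the correct answer. The language would then lie in coNP. This is the usual argument from~\cite{JPY}.

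With integer values the search makes at most $\sum_iv_i(M)$ moves. For one agent, the bundle $P_1(M)$ is EF$k$ by Lemma~\ref{lem:dominate}.
\end{proof}

\section{Hardness with more than $2k$ resources}\label{sec:hard}

The case $k=1$ of the next theorem is due to Lim and Teh~\cite[Theorem~4.6]{LT}.

\begin{theorem}[EF$k$ search hardness]\label{thm:hard}
For fixed $d>2k$, finding an EF$k$ allocation is NP-hard under a Turing reduction with one oracle call, even for one agent.
\end{theorem}
\begin{proof}
We may take $d=2k+1$, since further resources can be left unused. We reduce from the NP-complete problem \textsc{Exact Cover by 3-Sets}~\cite{GJ}. It asks whether $q\ge1$ of the given triples $S_1,\ldots,S_r$ partition $\{0,\ldots,3q-1\}$. Put
\[
a_j=\sum_{x\in S_j}(q+1)^x,\qquad t=\sum_{x=0}^{3q-1}(q+1)^x,\qquad H=qt+1,\qquad V=qH+t.
\]
Adding $q$ of the numbers $a_j$, with repetitions allowed, causes no carries in base $q+1$. Their sum is therefore $t$ exactly when the corresponding triples form an exact cover.

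\smallskip
\noindent\textbf{Construction.}
There are $k+1$ blocks of goods, each with $q+1$ copies of every triple. In block $b\in\{1,\ldots,k\}$, a copy of $S_j$ has value $V$, size $a_j$ in resource $2b-1$, and size $H-a_j$ in resource $2b$. These two resources have budgets $t$ and $qH-t$. In block $0$, a copy of $S_j$ has value $H+a_j\le V$ and size $H+a_j$ in resource $2k+1$, whose budget is $V$. All other sizes are zero. The instance has polynomial encoding length.

\smallskip
\noindent\textbf{Decoding an EF$k$ allocation.}
Adding the two constraints of a block $b\ge1$ shows that a feasible set has at most $q$ goods from that block. If it has exactly $q$, both constraints are tight and the goods give an exact cover. A feasible set also has at most $q$ goods from block $0$, because $V<(q+1)H$. Their value is at most $V$. Both $t$ and the sum of their numbers $a_j$ are less than $H$, so value $V$ again requires an exact cover. On a NO instance, every feasible bundle is thus worth less than
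\[
W=k(q-1)V+V.
\]

On a YES instance, any feasible bundle leaves in the charity a copy of every triple from every block. The charity then contains a feasible set $Y$ consisting of an exact cover in each block. Its value is $kqV+V$, so $f^k(Y)=W$. An EF$k$ bundle must be worth at least $W$. Comparing the value of the returned bundle with $W$ decides the instance.
\end{proof}

The same two arguments determine the best integer additive error for $d$-dimensional knapsack with $d$ fixed. Let $p$ be the largest item value. Theorem~\ref{thm:round}, with the extra exact coordinate $p-v(g)$, finds a feasible set within $\lceil d/2\rceil p$ of the optimum in polynomial time. For $d\ge3$, an error of at most $kp$ with $k=\lceil d/2\rceil-1$ would decide the instances above. For $d\le2$, lowering the integer would mean solving knapsack exactly.

\end{document}
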